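\documentclass[notitlepage]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{result}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Wh}{\mathcal W_h}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
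\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The equivariant Weyl law without desingularization]
{Symmetry reduction without desingularization.\\
A short proof of the equivariant semiclassical Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uster and Ramacher derived a Weyl law for invariant Schr\"odinger operators on a closed $G$-manifold, with a shrinking spectral window and a growing family of isotypic components. Their proof rests on resolution of singularities and on a functional calculus for $h$-dependent functions. We give a short proof that needs neither. The singular orbits are controlled by the convexity of a Dirichlet cell in a slice, and the rest is Taylor's formula and Duhamel's formula. The hypotheses are weaker and the remainder is smaller. We also correct the leading term for symbols that vary on the scale of the spectral window.
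\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem and setup}
Let a compact connected Lie group $G$ act by isometries on a closed connected Riemannian manifold $M$ of dimension $n$. For a $G$-invariant potential $V\in C^\infty(M,\R)$ put
\[
P=P(h)=-h^2\Delta+V,\qquad p(x,\xi)=|\xi|^2+V(x),\qquad h\in(0,1].
\]
If $\chi$ is the character of an irreducible representation $\pi_\chi$ of dimension $d_\chi$, and $dg$ is the Haar probability measure, then
\[
T_\chi u(x)=d_\chi\int_G\overline{\chi(g)}\,u(g^{-1}x)\,dg
\]
is the orthogonal projection onto the $\chi$-isotypic component of $L^2(M)$. It commutes with $P$. So there is an orthonormal basis $\{u_j\}$, depending on $h$, with $Pu_j=E_ju_j$ and $T_{\chi_j}u_j=u_j$ for some character $\chi_j$. The problem is to describe, as $h\to0$, those $u_j$ for which $E_j$ lies in a short interval and $\chi_j$ in a prescribed set.

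The answer involves the reduced classical system. Let $H$ be a principal isotropy group and set
\[
\kappa=\dim G/H,\qquad q=n-\kappa,\qquad m_\chi=[\pi_\chi|_H:\one].
\]
We assume $\kappa<n$. Let $\Omega_x\subset T_x^*M$ be the annihilator of $T_x(Gx)$, so that $\Omega=\bigcup_x\Omega_x$ is the zero level of the momentum map. Its points of isotropy type $(H)$ form a manifold $\Omega_\reg$ \cite[Theorem 8.1.1]{OR}. The Sasaki metric gives it a volume density $d\Omega_\reg$, and gives its orbits a volume $\vol_{\mathcal O}$. For $E$ near a regular value $c$ of $p$ let $\Sigma_E=p^{-1}(E)$. Let $\mu_E$ be the measure on $\Sigma_E\cap\Omega_\reg$ with the Liouville normalization $d\Omega_\reg=d\mu_E\,dE$, and write
\[
\Lc_E(b)=\int_{\Sigma_E\cap\,\Omega_\reg}b\,\frac{d\mu_E}{\vol_{\mathcal O}}.
\]

\subsection{Results}
Fix a bi-invariant metric on $G$, and define $\lambda_\chi\ge1$ by $(1-\Delta_G)\chi=\lambda_\chi^2\chi$.

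\begin{definition}\label{def:growth}
Let $\Wh$, $h\in(0,1]$, be non-empty finite sets of irreducible characters with $m_\chi\geq1$. The family has \emph{mean frequency of order} $\vartheta\geq0$ if
\[
\frac1{\#\Wh}\sum_{\chi\in\Wh}\lambda_\chi=O(h^{-\vartheta}).
\]
\end{definition}

Given such a family, a number $\delta>0$, and a semiclassical pseudodifferential operator $B\in\Psi^0_\delta$ with principal symbol $b\in S^0_\delta$ (see Section \ref{sec:calc}), we study
\begin{equation}\label{eq:S}
\Sc(h)=\frac{(2\pi)^{n-\kappa}h^{n-\kappa-\delta}}{\#\Wh}
\sum_{\substack{j:\ \chi_j\in\Wh,\\ E_j\in[c,c+h^\delta]}}
\frac{\langle Bu_j,u_j\rangle}{d_{\chi_j}m_{\chi_j}}.
\end{equation}

\begin{result}[\textbf{Equivariant semiclassical Weyl law}, Theorem \ref{thm:weyl}]
If $0<\delta<\gamma\le\frac14$ and $(\kappa+3)\gamma+\vartheta<1$, then
\begin{equation}\label{eq:intro1}
\Sc(h)=h^{-\delta}\int_c^{c+h^\delta}\Lc_E(b)\,dE+O(h^{\gamma-\delta}).
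\end{equation}
If the first derivatives of $b$ are bounded near $\Sigma_c$ uniformly in $h$, then also
\begin{equation}\label{eq:intro2}
\Sc(h)=\Lc_c(b)+O(h^\delta+h^{\gamma-\delta}).
\end{equation}
\end{result}

The main theorem of K\"uster and Ramacher \cite[Theorem 4.1]{KR} concerns \emph{semiclassical character families of growth rate} $\vartheta$. These satisfy
\begin{equation}\label{eq:KRfamily}
\frac1{\#\Wh}\sum_{\chi\in\Wh}\frac{\|D\overline\chi\|_\infty}{m_\chi}=O(h^{-\vartheta N})
\end{equation}
for every $N$ and every differential operator $D$ on $G$ of order $N$. Their conditions on $\delta$ and $\vartheta$ amount to
\begin{equation}\label{eq:gamma0}
0<\delta<\gamma_0:=\frac{1-(2\kappa+3)\vartheta}{2\kappa+4},
\end{equation}
and their conclusion reads
\begin{equation}\label{eq:KR}
\Sc(h)=\Lc_c(b)+O\big(h^\delta+h^{\gamma_0-\delta}(\log h^{-1})^{\Lambda-1}\big),
\end{equation}
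where $\Lambda\ge1$ is the greatest length of a chain of isotropy types. Under these hypotheses our theorem applies with $\gamma=\gamma_0$, and even with some $\gamma>\gamma_0$ if $\kappa\ge1$ (Corollary \ref{cor:KR}).

One correction is unavoidable. Formula \eqref{eq:KR} is asserted in \cite{KR} for every $b\in S^0_\delta$, and in that generality it is false. Such a symbol can vanish on $\Sigma_c$ and yet have size one on most of the window (Remark \ref{rem:counter}). The right leading term for the whole class $S^0_\delta$ is the average in \eqref{eq:intro1}. Our theorem yields \eqref{eq:KR} for every $b$ for which it is true, in particular for all $b\in S^0_0$.

The proof is built around one number $r(x)$, the largest $s\le1$ such that $\dist(x,gx)\geq s\dist(g,G_x)$ for all $g\in G$. On scales below $r(x)$ the orbit $Gx$ is nearly flat, so a pseudodifferential kernel can be integrated over it by Taylor's formula (Section \ref{sec:trace}). In a slice, the principal and non-principal orbits on which this fails are represented by points close to the boundary of a convex set, and so there are few of them (Proposition \ref{prop:cover}). The resulting trace formula is turned into the Weyl law by smoothing the spectral window (Section \ref{sec:weyl}). Apart from basic facts on compact group actions, we quote only the standard pseudodifferential calculus. No result of \cite{KR} is used.

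\subsection{Earlier work and outlook}
For a fixed character, the leading term of the equivariant Weyl law is due to Donnelly \cite{Do} and Br\"uning--Heintze \cite{BH}. The plan of integrating a kernel over the orbits, with asymptotics on the principal part and a uniform bound near the other orbits, comes from this heat kernel approach. Lin, Mendes and Radeschi \cite{LMR} extended it to singular Riemannian foliations, proving the uniform bound by induction on the dimension. These Weyl laws have no remainder estimate.

Remainder estimates in the presence of singular orbits were obtained through resolution of singularities by Cassanas--Ramacher \cite{CR}, Ramacher \cite{Ra1,Ra2,Ra3} and Weich \cite{We}. The proof in \cite{KR}, the only one of that theorem known to us, combines the singular stationary phase theorem of \cite{Ra1,Ra2} with K\"uster's functional calculus \cite{Ku}. Here Proposition \ref{prop:cover} and Section \ref{sec:trace} replace the first, and Lemma \ref{lem:duhamel} replaces the second.

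Our tools are classical. Dirichlet--Voronoi cells of compact linear groups, and their relation to normal spaces and stabilizers, are studied in \cite{Gi,Qa}. Inequality \eqref{eq:monotone} is the monotonicity argument behind the Lipschitz continuity of nearest point projections; compare \cite[Theorem 4.8]{Fe}. Smoothing by a function with compactly supported Fourier transform is the usual Tauberian device \cite{Ho}, and the use of Duhamel's formula in Lemma \ref{lem:duhamel} is standard. Statements like those in Appendix \ref{app} also appear in the appendix of \cite{KR}. What seems to be new is the covering estimate of Proposition \ref{prop:cover} and its use in place of desingularization.

We have not optimized the exponents. In particular, our argument does not recover the nearly sharp remainder of \cite{Ra1} for the high-energy counting function. It would be interesting to know whether Proposition \ref{prop:cover} can be combined with a wave parametrix to that end.

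\section{Background and basic estimates}

Throughout, $h$ is small, and $C$, $c_1$, $c_2$ denote positive constants that may change from line to line. They never depend on $h$ or $\chi$.

\subsection{Semiclassical calculus}\label{sec:calc}
For $0\le\gamma<\frac12$, the class $S^m_\gamma$ consists of the $h$-dependent smooth functions on $T^*M$ that satisfy, in charts,
\[
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,h^{-\gamma(|\alpha|+|\beta|)}\langle\xi\rangle^{m-|\beta|}.
\]
We write $\Psi^m_\gamma$ for the corresponding operators, denoted $\Psi^m_{h,\gamma}(M)$ in \cite{KR}. Both classes increase with $\gamma$. We use the following standard facts, which hold uniformly for bounded sets of symbols; see \cite[Chapters 4, 9, 14]{Zw} and \cite[Section 3]{DG}.
\begin{enumerate}
\item[(P1)] We have $\Psi^m_\gamma\Psi^{m'}_\gamma\subset\Psi^{m+m'}_\gamma$. The principal symbol, defined modulo $h^{1-2\gamma}S^{m-1}_\gamma$, is multiplicative, and it vanishes exactly on $h^{1-2\gamma}\Psi_\gamma^{m-1}$. There is a linear quantization $\Op$ such that $\Op(a)$ has principal symbol $a$.
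\item[(P2)] Operators in $\Psi^0_\gamma$ are bounded on $L^2(M)$ uniformly in $h$.
\item[(P3)] If $\psi\in C_c^\infty(\R)$ does not depend on $h$, then $\psi(P)\in\Psi_0^{-\infty}$, with principal symbol $\psi(p)$ \cite[Theorem 14.9]{Zw}.
\item[(P4)] Up to a kernel that is $O(h^\infty)$ in $C^\infty$, the kernel of $A\in\Psi_\gamma^{-\infty}$ with respect to $dM$ is a finite sum of terms, each supported in a chart and given there by
\begin{equation}\label{eq:kernel}
h^{-n}F_x\Big(\frac{y-x}h\Big),\qquad F_x(v)=(2\pi)^{-n}\int_{T_x^*M}e^{-i\xi(v)}a(x,\xi)\,d\xi.
\end{equation}
Here $d\xi$ is the Riemannian measure, and $a\in S_\gamma^{-\infty}$ is supported over a fixed compact part of the chart. The sum of the symbols $a$ is a principal symbol of $A$.
\end{enumerate}

\subsection{Functions of $P$ on small energy scales}
Fix a Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\supp\widehat\rho\subset[-1,1]$, and put $\rho_h(E)=h^{-\gamma}\rho(h^{-\gamma}E)$.

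\begin{lem}\label{lem:duhamel}
Let $\psi\in C_c^\infty(\R)$ be fixed. Let $u\in L^1(\R)$, which may depend on $h$, have total variation $O(1)$, and set $f=u*\rho_h$. Then $(f\psi)(p)\in S_\gamma^{-\infty}$ and
\[
\big\|(f\psi)(P)-\Op\big((f\psi)(p)\big)\big\|_{L^2\to L^2}=O(h^{1-3\gamma}).
\]
\end{lem}

\begin{proof}
Since $u$ is bounded, $f^{(j)}=O(h^{-\gamma j})$, which gives the first claim. Moreover $|t\widehat f(t)|\le C$, and $\widehat f(t)=0$ for $|t|>h^{-\gamma}$.

For $|t|\le h^{-\gamma}$ the symbols $e^{itp}\psi(p)$ are bounded in $S_\gamma^{-\infty}$. Put $Q(t)=\Op(e^{itp}\psi(p))$. By (P1) and (P2),
\[
\frac d{dt}\big(e^{-itP}Q(t)\big)=ie^{-itP}\Big(\Op\big(pe^{itp}\psi(p)\big)-PQ(t)\Big)
\]
has norm $O(h^{1-2\gamma})$. Hence $\|Q(t)-e^{itP}Q(0)\|\le C|t|h^{1-2\gamma}$. Integrating against $\widehat f(t)\,dt/2\pi$ gives
\[
\big\|\Op\big((f\psi)(p)\big)-f(P)Q(0)\big\|\le Ch^{1-3\gamma}.
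\]
Finally, $\|Q(0)-\psi(P)\|=O(h)$ by (P3).
\end{proof}

\subsection{Group actions and the reduced measure}
We need two facts from \cite[Chapters IV and VI]{Br}.

By the \emph{principal orbit theorem}, every isotropy group contains a conjugate of $H$, and the points whose isotropy group is conjugate to $H$ form an open dense set $M_\reg$.

By the \emph{slice theorem}, if $y\in M$, $K=G_y$ and $\Nc=T_y(Gy)^\perp$, then $[g,v]\mapsto g\exp_yv$ is an equivariant diffeomorphism from a neighbourhood of the zero section of $G\times_K\Nc$ onto a neighbourhood of $Gy$. In particular, $\exp_yv$ has isotropy group $K_v$ for small $v$.

The measure that arises in our computation is
\begin{equation}\label{eq:nu}
\int a\,d\nu=\int_{M_\reg}\bigg(\int_{\Omega_x}a(x,\xi)\,d\xi\bigg)\frac{dM(x)}{\vol(Gx)},
\end{equation}
with the Riemannian measures on $\Omega_x$ and $Gx$. Lemma \ref{lem:measure} shows that $d\nu=d\Omega_\reg/\vol_{\mathcal O}$.

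\subsection{Displacement near the non-principal orbits}
For $x\in M_\reg$ let $r(x)$ be the largest $s\in[0,1]$ such that
\begin{equation}\label{eq:r}
\dist(x,gx)\ge s\dist(g,G_x)\qquad\text{for all }g\in G,
\end{equation}
and put $r=0$ outside $M_\reg$. This function is $G$-invariant, because the metric on $G$ is bi-invariant. It is measurable, because $G_x$ varies continuously on $M_\reg$. Let $M_\eps=\{r<\eps\}$, so that $M_2=M$. An \emph{$\ell$-tube} is the union of the orbits that meet a given ball of radius $\ell$.

\begin{prop}\label{prop:cover}
For $0<\ell\le\eps\le2$, the set $M_\eps$ can be covered by at most $C\eps\ell^{-q}$ $\ell$-tubes.
\end{prop}

\begin{proof}
By compactness it suffices to cover $M_\eps\cap G\exp_y\mathbb B$, where $y$, $K$, $\Nc$ are as in the slice theorem and $\mathbb B\subset\Nc$ is a small closed ball around $0$. Give $G\times_K\Nc$ the quotient of the product metric. The slice map is bi-Lipschitz on the compact set $G\times_K\mathbb B$, so
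\begin{equation}\label{eq:slice}
\dist(x,gx)\ge c_1\min_{k\in K}\big(\dist(g,k)+|v-kv|\big),\qquad x=\exp_yv,\ v\in\mathbb B.
\end{equation}

Choose $v_0\in\mathbb B$ with $\exp_yv_0\in M_\reg$. After conjugating $H$ we may assume $K_{v_0}=H$. Consider the Dirichlet cell
\[
D=\{w\in\mathbb B:\ \langle w,v_0-kv_0\rangle\ge0\text{ for all }k\in K\}.
\]
It is compact and convex, and it contains $v_0$. It meets every $K$-orbit in $\mathbb B$, namely where $\langle\,\cdot\,,v_0\rangle$ is maximal on that orbit. Differentiating at $k=e$ shows that $D$ lies in the subspace $\Nc_0=T_{v_0}(Kv_0)^\perp$ of $\Nc$, whose dimension is
\[
(n-\dim G/K)-\dim K/H=q.
\]
Let $\partial D$ be the boundary of $D$ in $\Nc_0$. Each $v\in D$ can be written as
\[
v=(1-s)w+sv_0,\qquad w\in\partial D,\quad s\in[0,1].
\]

We claim that $r(\exp_yv)\ge c_2s$, and may assume $s>0$. For $k\in K$ we have
\[
\langle w-kw,v_0-kv_0\rangle=\langle w,v_0-kv_0\rangle+\langle w,v_0-k^{-1}v_0\rangle\ge0,
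\]
and therefore
\begin{equation}\label{eq:monotone}
\langle v-kv,v_0-kv_0\rangle\ge s|v_0-kv_0|^2.
\end{equation}
By Cauchy--Schwarz, and because $kH\mapsto kv_0$ embeds the compact manifold $K/H$,
\[
|v-kv|\ge s|v_0-kv_0|\ge c_1s\dist(k,H).
\]
In particular $K_v\subset H$. As $K_v$ contains a conjugate of $H$, it equals $H$, and $x=\exp_yv$ is principal. Now \eqref{eq:slice} and the triangle inequality give $\dist(x,gx)\ge c_2s\dist(g,H)$, which is the claim.

Thus every orbit in $M_\eps\cap G\exp_y\mathbb B$ contains a point $\exp_yv$ with $v\in D$ and $\dist(v,\partial D)\le C\eps$. The nearest point projection onto $D$ is $1$-Lipschitz, and it maps a large sphere in $\Nc_0$ onto $\partial D$. So $\partial D$ is covered by $C\eps^{1-q}$ balls of radius $\eps$. Its $C\eps$-neighbourhood in $\Nc_0$ is then covered by $C\eps^{1-q}(\eps/\ell)^q$ balls of radius $\ell$. Since $\exp_y$ is Lipschitz on $\mathbb B$, the proposition follows.
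\end{proof}

\begin{cor}\label{cor:volume}
Let $U(x,\ell)$ be the Haar measure of $\{g\in G:\dist(x,gx)\le\ell\}$. For $0<\ell\le\eps\le2$,
\begin{equation}\label{eq:volume}
\int_{M_\eps}U(x,\ell)\,dM(x)\le C\eps\ell^\kappa,\qquad
\int_{M_\eps\cap M_\reg}\frac{dM(x)}{\vol(Gx)}\le C\eps.
\end{equation}
In particular, $\nu$ is finite on compact sets and integrates symbols of order $-\infty$.
\end{cor}

\begin{proof}
Suppose that $x$ lies in the tube of the ball with centre $z$ and radius $\ell$. By the invariance of Haar measure,
\[
U(x,\ell)\le\int_G\one_{\{\dist(gx,z)\le2\ell\}}\,dg.
\]
The integral of the right side over $x\in M$ is the volume of a ball of radius $2\ell$, hence at most $C\ell^n$. Summing over $C\eps\ell^{-q}$ tubes gives the first bound.

For principal $x$, the ratio $\ell^{-\kappa}U(x,\ell)$ tends to $\omega_\kappa/\vol(Gx)$ as $\ell\to0$, where $\omega_\kappa$ is the volume of the unit ball of $\R^\kappa$. So the second bound follows from the first by Fatou's lemma. For the last assertion take $\eps=2$.
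\end{proof}

\section{An equivariant trace formula}\label{sec:trace}

The following formula holds for any operator of order $-\infty$, invariant or not.

\begin{thm}[\textbf{Equivariant trace formula}]\label{thm:trace}
Let $0\le\gamma<\frac12$ and $\sigma<1-(\kappa+2)\gamma$. Let $A\in\Psi_\gamma^{-\infty}$ have principal symbol $a\in S_\gamma^{-\infty}$. Then, uniformly in all $\chi$ with $m_\chi\ge1$,
\[
\frac{(2\pi h)^q}{d_\chi m_\chi}\tr(T_\chi A)=\int a\,d\nu+O(\lambda_\chi h^\sigma).
\]
\end{thm}

\begin{proof}
\emph{Step 1: reduction to orbital integrals.}
Let $\Kc$ be the smooth kernel of $A$. Integrating the kernel of $T_\chi A$ over the diagonal gives
\[
\tr(T_\chi A)=d_\chi\int_M\int_G\overline{\chi(g)}\,\Kc(x,gx)\,dg\,dM(x).
\]
The function $g\mapsto\Kc(x,gx)$ is right $G_x$-invariant, so we may average $\chi$ over $G_x$. Let $\Pi_x$ be the orthogonal projection onto the $G_x$-fixed vectors of $\pi_\chi$, and put $\phi_x(g)=m_\chi^{-1}\,\overline{\tr(\pi_\chi(g)\Pi_x)}$. Then
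\begin{equation}\label{eq:orbital}
\frac{(2\pi h)^q}{d_\chi m_\chi}\tr(T_\chi A)=(2\pi)^q\int_M\Ic(x)\,dM(x),\qquad
\Ic(x)=h^q\int_G\phi_x(g)\Kc(x,gx)\,dg.
\end{equation}
The rank of $\Pi_x$ is at most $m_\chi$, with equality on $M_\reg$. Also $\|d\pi_\chi(X)\|\le\lambda_\chi|X|$ for $X\in\g$, because the operators $-d\pi_\chi(X_i)^2\geq0$ sum to $\lambda_\chi^2-1$ over any orthonormal basis $X_i$. Hence
\begin{equation}\label{eq:phi}
|\phi_x|\le1\quad\text{for all }x,\qquad |\phi_x(e^X)-1|\le\lambda_\chi|X|\quad\text{for }x\in M_\reg.
\end{equation}

A kernel of size $O(h^\infty)$ contributes $O(h^\infty)$ to \eqref{eq:orbital}. A different choice of principal symbol changes $\int a\,d\nu$ by $O(h^{1-2\gamma})$. By (P4) we may therefore assume that $\Kc$ is a single term \eqref{eq:kernel}. We regard coordinate vectors as elements of $T_xM$ and use the Riemannian norm at $x$. By Fourier inversion,
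\begin{equation}\label{eq:main}
\int a\,d\nu=(2\pi)^q\int_{M_\reg}\Ic_0(x)\,dM(x),\qquad
\Ic_0(x)=\frac1{\vol(Gx)}\int_{T_x(Gx)}F_x(v)\,dv.
\end{equation}
Put $\Ic_0=0$ outside $M_\reg$. It remains to estimate $\int_M|\Ic-\Ic_0|\,dM$.

Choose $\gamma'\in(\gamma,\frac12)$ with $\sigma<1-(\kappa+2)\gamma'$, and set $R=h^{-\gamma'}$ and $\ell=hR$. The symbol estimates give
\[
|F_x|+|\nabla F_x|\le C,\qquad |F_x(v)|\le C_N(1+h^\gamma|v|)^{-N}\quad\text{for all }N.
\]
Multiplying $F_x$ by a smooth cutoff at scale $R$ preserves these bounds, and changes the integrals of $\Ic$ and $\Ic_0$ by $O(h^\infty)$. So we may assume that $F_x(v)=0$ for $|v|>R$. Then only those $g$ with $\dist(x,gx)\le2\ell$ contribute to $\Ic(x)$. Let $\eps=C_0\ell$, where $C_0\ge2$ is a large constant fixed in Step 3.

\smallskip
\emph{Step 2: the points with $r(x)<\eps$.}
We have $|\Ic(x)|\le Ch^{-\kappa}U(x,2\ell)$ and $|\Ic_0(x)|\le CR^\kappa/\vol(Gx)$. By \eqref{eq:volume},
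\begin{equation}\label{eq:bad}
\int_{M_\eps}\big(|\Ic|+|\Ic_0|\big)\,dM\le C\eps R^\kappa\le ChR^{\kappa+1}.
\end{equation}

\smallskip
\emph{Step 3: the points with $r=r(x)\ge\eps$.}
Such an $x$ is principal. Let $\mathfrak m$ be the orthogonal complement in $\g$ of the Lie algebra of $G_x$. The map $X\mapsto e^XG_x$, $X\in\mathfrak m$, gives normal coordinates on $G/G_x$. In them $\dist(e^X,G_x)=|X|$, and the invariant probability measure is $j(X)\,dX$ with $j(X)=j(0)(1+O(|X|))$. The radius of this chart and the implied constant do not depend on $x$, since all the groups $G_x$ are conjugate to $H$.

Let $L:\mathfrak m\to T_x(Gx)$ be the differential of the orbit map. That map carries the invariant probability measure to the normalized volume of $Gx$. Together with \eqref{eq:r}, this shows
\begin{equation}\label{eq:L}
j(0)=\frac{|\det L|}{\vol(Gx)},\qquad |LX|\ge r|X|.
\end{equation}

By \eqref{eq:r}, every $g$ that contributes to $\Ic(x)$ has $\dist(g,G_x)\le2\ell/r\le2/C_0$. For large $C_0$ it thus lies in a coset $e^XG_x$ with $|X|\le2\ell/r$, and the curve $s\mapsto e^{sX}x$, $0\le s\le1$, stays in a fixed compact part of our chart of $M$. This curve has constant speed $|LX|$, and it is an integral curve of a vector field of $C^1$-norm $O(|X|)$. Its second derivative is therefore $O(|X||LX|)$, and
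\begin{equation}\label{eq:taylor}
e^Xx-x=LX+O(|X||LX|).
\end{equation}
For large $C_0$ this implies $|e^Xx-x|\ge\frac12|LX|$, so only those $X$ with $|LX|\le2\ell$ contribute. Conversely, all such $X$ satisfy $|X|\le2\ell/r$ by \eqref{eq:L}. Hence
\[
\Ic(x)=h^{-\kappa}\int_{|LX|\le2\ell}\phi_x(e^X)\,F_x\Big(\frac{e^Xx-x}h\Big)\,j(X)\,dX.
\]
On the domain of integration, \eqref{eq:phi} and \eqref{eq:taylor} give
\[
\phi_x(e^X)\frac{j(X)}{j(0)}=1+O\Big(\frac{\lambda_\chi\ell}r\Big),\qquad
F_x\Big(\frac{e^Xx-x}h\Big)=F_x\Big(\frac{LX}h\Big)+O\Big(\frac{\ell^2}{hr}\Big),
\]
and both left sides are bounded. Substitute $v=LX/h$, which ranges over the ball of radius $2R$ in $T_x(Gx)$. By \eqref{eq:L} we obtain
\begin{equation}\label{eq:good}
|\Ic(x)-\Ic_0(x)|\le C\,\frac{\lambda_\chi hR^{\kappa+2}}{r(x)\vol(Gx)}.
\end{equation}

\smallskip
\emph{Step 4: summation.}
By \eqref{eq:volume}, the integral of $1/(r(x)\vol(Gx))$ over each set $\{2^{-i}\le r<2^{1-i}\}$, $i\ge0$, is at most $C$. The region $\{r\ge\eps\}$ is covered by $O(\log h^{-1})$ of these sets. So \eqref{eq:bad} and \eqref{eq:good} yield
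\[
\int_M|\Ic-\Ic_0|\,dM\le C\lambda_\chi hR^{\kappa+2}\log h^{-1}=O(\lambda_\chi h^\sigma).\qedhere
\]
\end{proof}

\section{The equivariant Weyl law}\label{sec:weyl}

Let $c$ be a regular value of $p$. Lemma \ref{lem:levels} provides a compact interval $I_0$, with $c$ in its interior, on which $\Lc_E(1)$ is bounded. Norms of $b$ below are taken on $p^{-1}(I_0)$.

\begin{thm}[\textbf{Equivariant semiclassical Weyl law}]\label{thm:weyl}
Let $\Wh$ have mean frequency of order $\vartheta$, and suppose that
\[
0<\delta<\gamma\le\tfrac14,\qquad(\kappa+3)\gamma+\vartheta<1.
\]
Let $B\in\Psi^0_\delta$ have principal symbol $b\in S^0_\delta$. Then the sum \eqref{eq:S} satisfies, as $h\to0$,
\begin{align}
\Sc(h)&=h^{-\delta}\int_c^{c+h^\delta}\Lc_E(b)\,dE+O(h^{\gamma-\delta})\label{eq:weyl1}\\
&=\Lc_c(b)+O\big(h^\delta\|b\|_{C^1}+h^{\gamma-\delta}\big).\label{eq:weyl2}
\end{align}
\end{thm}

\begin{proof}
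Define
\[
\tau(A)=\frac{(2\pi h)^q}{\#\Wh}\sum_{\chi\in\Wh}\frac{\tr(T_\chi A)}{d_\chi m_\chi}.
\]
For a bounded, compactly supported function $\varphi$ and a bounded operator $A$, we have
\[
\tau(\varphi(P)A)=\sum_j\tau_j\,\varphi(E_j)\langle Au_j,u_j\rangle
\]
with weights $\tau_j\ge0$ that do not depend on $\varphi$ or $A$. Hence
\begin{equation}\label{eq:positive}
|\tau(\varphi(P)A)|\le\|A\|\,\tau(\widetilde\varphi(P))\qquad\text{whenever }|\varphi|\le\widetilde\varphi.
\end{equation}
Our hypothesis allows $\sigma=\gamma+\vartheta$ in Theorem \ref{thm:trace}. Averaging over $\Wh$ gives
\begin{equation}\label{eq:tau}
\tau(A)=\int a\,d\nu+O(h^\gamma)
\end{equation}
for $A\in\Psi_\gamma^{-\infty}$ with principal symbol $a$.

Fix $\psi\in C_c^\infty(\R,[0,1])$ supported in $I_0$ and equal to $1$ near $c$. By (P3) and \eqref{eq:tau}, $\tau(\psi(P))=O(1)$. Let $f$ be any function as in Lemma \ref{lem:duhamel}. Since $1-3\gamma\ge\gamma$, that lemma and \eqref{eq:positive} give
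\[
\tau\big((f\psi^2)(P)B\big)=\tau\big(\psi(P)\Op((f\psi)(p))B\big)+O(h^\gamma).
\]
The operator on the right lies in $\Psi_\gamma^{-\infty}$ and has principal symbol $(f\psi^2)(p)\,b$. By \eqref{eq:tau} and Lemma \ref{lem:measure},
\begin{equation}\label{eq:smooth}
\tau\big((f\psi^2)(P)B\big)=\int_{I_0}(f\psi^2)(E)\,\Lc_E(b)\,dE+O(h^\gamma).
\end{equation}
The same holds with the identity in place of $B$ and $b=1$.

It remains to remove the smoothing. Let $I=[c,c+h^\delta]$ and
\[
e(E)=\sum_{E'\in\partial I}\frac1{1+h^{-2\gamma}(E-E')^2},\qquad f=\one_I*\rho_h,\qquad w=e*\rho_h.
\]
Both $\one_I$ and $e$ are integrable and have total variation at most $4$, so \eqref{eq:smooth} applies to $f$ and to $w$. The rapid decay of $\rho$ gives $|\one_I-f|\le Ce$. The inequality $e(E-h^\gamma s)\ge e(E)/(2+2s^2)$ gives $e\le Cw$. Thus
\[
|\one_I-f|\le Cw,\qquad\int_\R w\,dE=2\pi h^\gamma.
\]
Since $\Lc_E(1)$ is bounded on $I_0$, formula \eqref{eq:smooth} shows that $\tau((w\psi^2)(P))=O(h^\gamma)$. By \eqref{eq:positive}, replacing $f$ by $\one_I$ changes the left side of \eqref{eq:smooth} by $O(h^\gamma)$. It changes the right side by at most $C\int w=O(h^\gamma)$. For small $h$ we have $\psi=1$ on $I$, and so
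\[
h^\delta\Sc(h)=\tau(\one_I(P)B)=\int_I\Lc_E(b)\,dE+O(h^\gamma).
\]
This is \eqref{eq:weyl1}. Formula \eqref{eq:weyl2} follows from it by Lemma \ref{lem:levels}.
\end{proof}

We now specialize to the setting of \cite[Theorem 4.1]{KR}.

\begin{cor}\label{cor:KR}
Let $\Wh$ be a semiclassical character family of growth rate $\vartheta$, as in \eqref{eq:KRfamily}, and let $\delta$ and $\gamma_0$ satisfy \eqref{eq:gamma0}. Then \eqref{eq:weyl1} and \eqref{eq:weyl2} hold with $\gamma=\gamma_0$ for every $B\in\Psi^0_\delta$. In particular, if $\|b\|_{C^1}=O(1)$, then
\[
\Sc(h)=\int_{\Sigma_c\cap\,\Omega_\reg}b\,\frac{d\mu_c}{\vol_{\mathcal O}}
+O\Big(h^\delta+h^{\frac{1-(2\kappa+3)\vartheta}{2\kappa+4}-\delta}\Big).
\]
If $\kappa\ge1$, then $\gamma_0$ can be replaced by a larger number.
\end{cor}

\begin{proof}
Take $D=1-\Delta_G$ in \eqref{eq:KRfamily}. Since $\|D\overline\chi\|_\infty=\lambda_\chi^2d_\chi\ge\lambda_\chi^2m_\chi$, the mean of $\lambda_\chi^2$ over $\Wh$ is $O(h^{-2\vartheta})$. By Cauchy--Schwarz, $\Wh$ has mean frequency of order $\vartheta$. Further, $\gamma_0\le1/(2\kappa+4)\le\frac14$, and
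\[
(\kappa+3)\gamma_0+\vartheta<(2\kappa+4)\gamma_0+(2\kappa+3)\vartheta=1.
\]
So Theorem \ref{thm:weyl} applies. If $\kappa\ge1$, then $\gamma_0<\frac14$, and both conditions persist when $\gamma_0$ is increased slightly.
\end{proof}

\begin{rem}\label{rem:counter}
The average in \eqref{eq:weyl1} cannot be replaced by $\Lc_c(b)$ for all $b\in S^0_\delta$. Take $V=0$ and $c=1$, so that $\Lc_c(1)>0$, and let $\Wh$ consist of the trivial character. Choose $0\le\beta\in C_c^\infty((0,1))$ with $\int\beta=1$, and put
\[
b=\beta\big(h^{-\delta}(p-c)\big)\in S^0_\delta,\qquad B=\Op(b).
\]
Then $\Lc_c(b)=0$, so \eqref{eq:KR} predicts $\Sc(h)\to0$. But \eqref{eq:weyl1} and Lemma \ref{lem:levels} give
\[
\Sc(h)=\int_0^1\beta(s)\,\Lc_{c+h^\delta s}(1)\,ds+o(1)\longrightarrow\Lc_c(1)>0.
\]
The gap in \cite{KR} occurs near the end of the proof of Theorem 4.1, where the thin energy shell is replaced by $\Sigma_c$ through an estimate for a fixed function. The earlier preprint \cite{KR0} takes $b$ independent of $h$, and then this issue does not arise.

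By Corollary \ref{cor:KR}, formula \eqref{eq:KR} holds for a given $b\in S^0_\delta$ if and only if $\Lc_c(b)$ differs from the average in \eqref{eq:weyl1} by at most the remainder in \eqref{eq:KR}.
\end{rem}

\appendix
\section{The reduced measure}\label{app}

The two lemmas below identify the leading term and describe its dependence on the energy. They use nothing from Sections \ref{sec:trace} and \ref{sec:weyl}. Put $\Omega'=\Omega\cap T^*M_\reg$ and $\widetilde M_\reg=M_\reg/G$.

\begin{lem}\label{lem:measure}
The set $\Omega'$ is open and of full measure in $\Omega_\reg$. On it, both $\nu$ and $d\Omega_\reg/\vol_{\mathcal O}$ equal the unique $G$-invariant measure that projects to the Liouville measure of $\Omega'/G=T^*\widetilde M_\reg$.
\end{lem}

\begin{proof}
Identify covectors with vectors. By the slice theorem, a point $(x,\xi)\in\Omega$ has the same isotropy group as $\exp_x(s\xi)$ for small $s\neq0$. Hence $\Omega'\subset\Omega_\reg$. Moreover, the geodesic flow preserves $\Omega_\reg$, and each of its trajectories in $\Omega_\reg$ lies outside $\Omega'$ only at isolated times. By Fubini's theorem, $\Omega_\reg\setminus\Omega'$ is a null set.

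The map $M_\reg\to\widetilde M_\reg$ is a Riemannian submersion. Pullback identifies $T^*_{Gx}\widetilde M_\reg$ isometrically with $\Omega_x$, and this gives $\Omega'/G=T^*\widetilde M_\reg$. The claim about $\nu$ now follows from \eqref{eq:nu}. The tautological one-forms correspond under this identification, so the symplectic form $\omega$ of $T^*M$, restricted to $\Omega'$, is the pullback of that of $T^*\widetilde M_\reg$.

The invariant measure $d\Omega_\reg/\vol_{\mathcal O}$ projects to the Riemannian volume of the quotient metric on $\Omega'/G$. The Sasaki metric has the form $\omega(\cdot,\mathsf J\cdot)$ for an almost complex structure $\mathsf J$. Let $\eta\in\Omega'$ and $\mathcal T=T_\eta(G\eta)$. Since $\Omega'$ has codimension $\kappa$ and the momentum map vanishes on it, $T_\eta\Omega'$ is the symplectic complement $(\mathsf J\mathcal T)^\perp$ of $\mathcal T$. The horizontal space is therefore $(\mathcal T+\mathsf J\mathcal T)^\perp$. This space is $\mathsf J$-invariant, so its Riemannian and symplectic volumes agree.
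\end{proof}

\begin{lem}\label{lem:levels}
Let $c$ be a regular value of $p$. There is a compact interval $I_0$, with $c$ in its interior, that consists of regular values of $p|_{\Omega_\reg}$ and on which
\[
\Lc_E(1)\le C,\qquad|\Lc_E(b)-\Lc_c(b)|\le C|E-c|\,\|b\|_{C^1(p^{-1}(I_0))}.
\]
\end{lem}

\begin{proof}
For $\alpha>0$, let $\Phi_s$ be the cotangent lift of the time-$s$ flow of $\alpha\nabla V$, composed with the dilation $\xi\mapsto e^s\xi$. This flow commutes with $G$ and preserves $\Omega$, hence also $\Omega_\reg$. Cotangent lifts preserve the Liouville measure of $T^*\widetilde M_\reg$, so Lemma \ref{lem:measure} gives $\Phi_s^*\nu=e^{qs}\nu$. The generator $Y$ of $\Phi_s$ satisfies
\[
Yp=2|\xi|^2+\alpha|\nabla V|^2+O(\alpha|\xi|^2)\ge|\xi|^2+\alpha|\nabla V|^2
\]
if $\alpha$ is small. The right side is positive on $\Sigma_c$, because $c$ is regular. So $Yp>0$ on the compact set $p^{-1}(I_0)$ for a suitable $I_0$.

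On this set the vector field $Z=Y/Yp$ is smooth, is tangent to $\Omega_\reg$, and satisfies $Zp=1$. Its divergence with respect to $\nu$ is the bounded function $q/Yp+Y(1/Yp)$. The time-$(E-c)$ flow of $Z$ therefore maps $\Sigma_c\cap\Omega_\reg$ onto $\Sigma_E\cap\Omega_\reg$ and moves points by $O(|E-c|)$. It pulls $d\mu_E/\vol_{\mathcal O}$ back to $e^{O(|E-c|)}\,d\mu_c/\vol_{\mathcal O}$. Finally,
\[
\int_{I_0}\Lc_E(1)\,dE=\nu(p^{-1}(I_0))<\infty
\]
by Corollary \ref{cor:volume}. Hence $\Lc_c(1)$ is finite, and both estimates follow.
\end{proof}

\end{document}
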